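# A short proof of the syzygy theorem for modules over posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller's syzygy theorem characterizes tame modules over an arbitrary poset by finite encodings, fringe presentations, and finite upset or downset presentations and resolutions. We derive it from three elementary lemmas. The main observation is that the transition maps of a constant subdivision, placed in one block matrix, already form a fringe presentation. The proof uses no commutative algebra and covers the statements about domination, morphisms and geometric structure. We also show that the geometric statement, which is asserted over arbitrary subposets of a real vector space, needs a hypothesis that is implicit in the original proof.

## 1. Introduction

### Previous work

The syzygy theorem is Theorem 6.12 of Miller [M]. All references to [M] are to the arXiv version of August 2020. Its proof has two parts.

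* **From a constant subdivision to an encoding.** Miller cuts the poset into "uptight regions". He constructs canonical isomorphisms between the spaces of all constant regions that meet a given uptight region, and deduces that the uptight regions form a new constant subdivision. He then assembles a module on the poset of these regions [M, Theorems 4.19 and 4.22].
* **From an encoding to presentations and resolutions.** He embeds the encoding poset in $\mathbb Z^n$, takes a left Kan extension, and applies a syzygy theorem for finitely determined $\mathbb Z^n$-modules [M, Proposition 6.10 and Theorem 5.19]. That theorem rests on the injective resolutions of Goto and Watanabe, the Čech hull, and Matlis duality.

I know of no other complete proof, and recent work such as [CKM] quotes the theorem from Miller. The second part can be shortened by a classical fact: modules over a finite poset have projective resolutions of finite length (see [Mi], or [DR] in the language of persistence). The simplest proof available from known results is therefore Miller's first part followed by this fact.

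### What is new

We remove the first part as well. Miller reaches a fringe presentation at the end of his argument. We write one down at the start, directly from the subdivision:
$$\bigoplus_I M_I[{\uparrow}I]\ \xrightarrow{\ (\varphi_{JI})\ }\ \bigoplus_J M_J[{\downarrow}J].$$
Here $I,J$ are the constant regions and $\varphi_{JI}$ are the transition maps. In words, **$M_q$ is the image of the submatrix whose columns are the regions with a point below $q$ and whose rows are the regions with a point above $q$.**

A finite matrix has finitely many submatrices, and this gives the encoding. We never compare the spaces of different regions. The encoding module is the image of a homomorphism, so its commutativity needs no verification. Iterating the same construction on the finite poset gives the resolutions. The construction is functorial, so it also lifts morphisms.

There are two by-products. The subanalytic exception for item 9 in [M, Theorem 6.12] is unnecessary. On the other hand, the words "any subposet" in its geometric clause cannot be taken literally (Section 5).

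Some ingredients are borrowed. The sets ${\uparrow}I,{\downarrow}I$ and the finite poset in Lemma 2 come from [M, Definitions 4.17 and 4.18]; see also [W] for orders generated in this way. For the partition into points, Lemma 1 is the usual free cover followed by the cofree hull. For graded modules, that composite is the "associated flat-injective presentation" of Grimpen and Stefanou [GS]. Lemma 3 is the classical fact mentioned above. All three lemmas are proved here in full.

## 2. Definitions and statement

Fix a field $k$ and a poset $Q$. A *$Q$-module* $M$ is a functor from $Q$ to $k$-vector spaces. Its *support* is $\{q: M_q\ne0\}$. Kernels, images and cokernels are computed pointwise. They therefore commute with *pullback* along a monotone map $\pi:Q\to P$, which is defined by $(\pi^*H)_q=H_{\pi(q)}$.

Write ${\uparrow}S$ and ${\downarrow}S$ for the upset and downset generated by $S\subseteq Q$. If $S$ is an upset or a downset and $V$ is a vector space, let $V[S]$ be the module equal to $V$ on $S$ and to $0$ elsewhere, with identity maps inside $S$. The modules $k[S]$ are the *indicator modules*, and $S$ is the *indicator set*. For finite-dimensional $V$, a basis makes $V[S]$ a finite sum of copies of $k[S]$. Zero summands are always discarded.

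A homomorphism $k[S]\to k[S']$ is *connected* if it is multiplication by the same scalar at every point of $S\cap S'$. A *matrix map* is a homomorphism between finite direct sums of indicator modules whose components are all connected. Pullback preserves upset modules, downset modules and matrix maps.

The theorem concerns seven kinds of finite description of $M$.

1. A *constant subdivision* is a partition of $Q$ into finitely many regions $I$, with finite-dimensional spaces $M_I$ and identifications $M_i\cong M_I$ for $i\in I$, subject to one condition. For any regions $I,J$, all pairs $i\le j$ with $i\in I$ and $j\in J$ induce the same map $\varphi_{JI}:M_I\to M_J$. We put $\varphi_{JI}=0$ if there is no such pair.
2. An *encoding* is a monotone map $\pi$ to a finite poset $P$, with a $P$-module $H$ of finite total dimension and an isomorphism $M\cong\pi^*H$.
3. A *fringe presentation* is a matrix map $F\to E$ with image isomorphic to $M$.
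4. An *upset presentation* is a matrix map $F_1\to F_0$ with cokernel $M$.
5. A *downset copresentation* is a matrix map $E^0\to E^1$ with kernel $M$.
6. An *upset resolution* is an exact sequence $0\to F_\ell\to\dots\to F_0\to M\to0$, with matrix maps between the $F_n$.
7. A *downset resolution* is an exact sequence $0\to M\to E^0\to\dots\to E^\ell\to0$, with matrix maps between the $E^n$.

Each $F$ is a finite sum of upset modules, and each $E$ is a finite sum of downset modules. The module $M$ is *tame* if it has a constant subdivision.

A constant subdivision or encoding map of $M$ is *subordinate* to a description of type (3)–(7) if it is also a constant subdivision or encoding map of every indicator summand. The description is then said to *dominate* it.

Suppose one partition is a constant subdivision of both $M$ and $M'$. A homomorphism $f:M\to M'$ is *constant* on it if, under the identifications, $f_i$ is the same map $f_I:M_I\to M'_I$ for all $i\in I$. A homomorphism is *tame* if it is constant on some such subdivision.

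To treat all versions of the theorem together, fix a Boolean algebra $\mathcal B$ of subsets of $Q$. A description is *in $\mathcal B$* if its regions, fibres or indicator sets belong to $\mathcal B$. We use the following condition on $M$:
$$
{\uparrow}S,\ {\downarrow}S\in\mathcal B\quad\text{for every } S\in\mathcal B \text{ contained in the support of } M. \tag{$*$}
$$
**For the theorem over an arbitrary poset, take $\mathcal B$ to consist of all subsets of $Q$.** Then $(*)$ and "in $\mathcal B$" hold automatically. The geometric choices of $\mathcal B$ are in Section 5.

**Syzygy theorem.** *Let $M$ be a $Q$-module satisfying $(*)$.*

* **(a)** *If $M$ has one of the descriptions (1)–(7) in $\mathcal B$, then it has all of them in $\mathcal B$.*
* **(b)** *For any encoding $\pi$ of $M$, the fibres of $\pi$ form a constant subdivision, and $M$ has descriptions (3)–(7) dominating $\pi$. They are in $\mathcal B$ if $\pi$ is.*
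* **(c)** *Every description (3)–(7) of $M$ in $\mathcal B$ has a subordinate encoding and a subordinate constant subdivision, both in $\mathcal B$.*
* **(d)** *Suppose $M'$ also satisfies $(*)$ and $f:M\to M'$ is constant on a subdivision in $\mathcal B$. For each type (3)–(7), $f$ lifts to a morphism between descriptions of $M$ and $M'$ of that type in $\mathcal B$. The lift consists of matrix maps, all constant on one subdivision in $\mathcal B$.*

Part (a) is items 1–7 of [M, Theorem 6.12], part (b) is item 8, part (c) is items 9 and 10, and part (d) is the assertion about morphisms. Two points of translation deserve mention.

* Items 9 and 10 also allow (1) or (2) as the given description. There "subordinate" means subordinate to $M$, so these cases are contained in (a). One cannot require an encoding to refine a given subdivision. The even and odd integers form a constant subdivision of $k[\mathbb Z]$, but every monotone map from $\mathbb Z$ to a finite poset is eventually constant.
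* Miller calls a presentation or resolution semialgebraic, for example, if it dominates a semialgebraic subdivision, with finiteness understood. This agrees with our definition. In one direction, each indicator set is then a finite union of regions. The other direction is (c).

## 3. Three lemmas

**Lemma 1.** *Given a constant subdivision of $M$, put*
$$F(M)=\bigoplus_I M_I[{\uparrow}I],\qquad E(M)=\bigoplus_J M_J[{\downarrow}J].$$
*There are a surjection $\varepsilon:F(M)\to M$ and an injection $\eta:M\to E(M)$ such that $\eta\varepsilon$ is the matrix map with blocks $\varphi_{JI}$. In particular, $\eta\varepsilon$ is a fringe presentation of $M$.*

*If $f:M\to M'$ is constant on the subdivision, then the matrix maps $F(f)=\bigoplus f_I$ and $E(f)=\bigoplus f_J$ satisfy $\varepsilon F(f)=f\varepsilon$ and $E(f)\eta=\eta f$.*

*Proof.* For $q\in{\uparrow}I$, choose $i\in I$ with $i\le q$. Define $\varepsilon_q$ on the summand $M_I$ to be
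$$M_I\cong M_i\to M_q.$$
This is independent of $i$, by the condition in (1) applied to $I$ and the region containing $q$. If $q\le q'$, the same $i$ serves for $q'$, so $\varepsilon$ is a homomorphism.

Dually, for $q\in{\downarrow}J$, choose $j\in J$ with $q\le j$. Define the $J$-component of $\eta_q$ to be
$$M_q\to M_j\cong M_J.$$
This is independent of $j$, and the same $j$ serves for every $q'\le q$. So $\eta$ is a homomorphism.

For the region containing $q$ we may take $i=j=q$. Hence $\varepsilon_q$ is surjective and $\eta_q$ is injective.

At any $q\in{\uparrow}I\cap{\downarrow}J$, the $(J,I)$ block of $\eta_q\varepsilon_q$ is the composite $M_i\to M_q\to M_j$. This is $\varphi_{JI}$, whatever $q$ is, so $\eta\varepsilon$ is a matrix map. The two identities for $f$ hold because $f$ commutes with the structure maps for $i\le q$ and $q\le j$. ∎

**Lemma 2.** *Given finitely many matrix maps over $Q$, there is a monotone surjection $\pi$ from $Q$ to a finite poset $P$ such that all these maps, and all their indicator summands, are pullbacks along $\pi$. The fibres of $\pi$ are Boolean combinations of the indicator sets.*

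*Proof.* Let $U_1,\dots,U_m$ be the upsets and the complements of the downsets that occur. Put
$$\pi(q)=\{s: q\in U_s\},\qquad P=\pi(Q).$$
Order $P$ by the transitive closure of the relations $\pi(q)\le\pi(q')$ for $q\le q'$. Each such relation is an inclusion of sets, so this is a partial order. Moreover, $U_s$ is the preimage of the upset $\{p\in P:s\in p\}$. Thus every indicator summand is the pullback of an indicator module on $P$.

A matrix map is given by one scalar matrix. At $q$ it acts by the submatrix on those summands whose indicator sets contain $q$. This submatrix depends only on $\pi(q)$, so it defines a linear map at each point of $P$. These linear maps commute with the structure maps along each generating relation, because they do so over $Q$. Hence they commute along all relations and form a homomorphism of $P$-modules. ∎

**Lemma 3.** *Over a finite poset $P$, every finite-dimensional module $H$ has descriptions (3)–(7) that are additive functors of $H$. They take homomorphisms to matrix maps.*

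*Proof.* The partition of $P$ into points is a constant subdivision of every such $H$, and every homomorphism is constant on it. Lemma 1 therefore gives additive functors $F,E$ and a natural fringe presentation
$$F(H)=\bigoplus_p H_p[{\uparrow}p]\ \twoheadrightarrow\ H\ \hookrightarrow\ \bigoplus_pH_p[{\downarrow}p]=E(H).$$

Let $\Omega H=\ker\varepsilon$. If $H$ vanishes at every $r<p$, then $\varepsilon_p$ is the identity of $H_p$, so $(\Omega H)_p=0$. By induction, $(\Omega^nH)_p\neq0$ requires a chain $p_0<\dots<p_n=p$. Thus $\Omega^nH=0$ for $n\ge|P|$. Splicing the exact sequences
$$0\to\Omega^{n+1}H\to F(\Omega^nH)\to\Omega^nH\to0$$
gives a finite resolution with terms $F(\Omega^nH)$.

Dually, let $\Sigma H=\operatorname{coker}\eta$. It vanishes at $p$ whenever $H$ vanishes at every $r>p$. This gives a finite resolution with terms $E(\Sigma^nH)$.

Both resolutions are additive functors of $H$. A homomorphism $k[{\uparrow}p]\to k[{\uparrow}r]$ is zero if $p\notin{\uparrow}r$, and otherwise acts throughout ${\uparrow}p$ by its scalar at $p$. So it is connected. Dually, every homomorphism $k[{\downarrow}r]\to k[{\downarrow}p]$ is connected. Hence all differentials and all induced maps are matrix maps. This gives (6) and (7), and their terms in degrees $0$ and $1$ give (4) and (5). ∎

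## 4. Proof of the theorem

**Step 1: (1) gives (3).** Apply Lemma 1. Only regions with $M_I\ne0$ contribute summands. So by $(*)$, the fringe presentation is in $\mathcal B$ if the subdivision is.

**Step 2: each of (3)–(7) gives a subordinate encoding.** Apply Lemma 2 to the matrix maps of the description. The module $M$ is the image, cokernel or kernel of one of them. Let $H$ be the corresponding image, cokernel or kernel over $P$. Then $M\cong\pi^*H$, and $\pi$ also encodes every indicator summand. Its fibres are in $\mathcal B$ if the indicator sets are.

**Step 3: (2) gives all the others.** Let $M\cong\pi^*H$ be any encoding. The nonempty fibres of $\pi$ form a constant subdivision of every module encoded by $\pi$: the spaces and transition maps are those of the module over $P$. Every homomorphism pulled back along $\pi$ is constant on this subdivision.

Now pull back the descriptions of $H$ from Lemma 3. Since pullback is exact, we obtain descriptions (3)–(7) of $M$ that dominate $\pi$. Their indicator sets are unions of fibres, so they are in $\mathcal B$ if $\pi$ is.

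The three steps together prove (a). Step 3 proves (b), and Steps 2 and 3 prove (c).

**Step 4: morphisms.** For $f$ as in (d), Lemma 1 gives a commutative square of matrix maps
$$
\begin{array}{ccc}
F(M)&\longrightarrow&E(M)\\
\downarrow&&\downarrow\\
F(M')&\longrightarrow&E(M')
\end{array}
$$
that induces $f$ on the images of the rows. Its indicator sets are in $\mathcal B$ by $(*)$.

By Lemma 2, this square is pulled back along a surjection $\pi:Q\to P$ with fibres in $\mathcal B$. The square over $P$ commutes because $\pi$ is surjective. On the images of its rows it induces a homomorphism $g:H\to H'$ whose pullback is $f$.

Lemma 3 lifts $g$ to each of the descriptions (3)–(7). Pulling back gives the required lifts of $f$. They consist of matrix maps and are constant on the fibres of $\pi$. This proves (d). ∎

The same argument gives the resolutions of complexes in [M, Theorem 6.17].

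**Corollary.** *Let $M^\bullet$ be a bounded complex whose terms satisfy $(*)$. Suppose all differentials are constant on one subdivision in $\mathcal B$, with one system of identifications for each term. Then $M^\bullet\cong\pi^*H^\bullet$ for a bounded complex $H^\bullet$ of finite-dimensional modules over a finite poset, with $\pi$ in $\mathcal B$.*

*For any such encoding there are quasi-isomorphisms $F^\bullet\to M^\bullet\to E^\bullet$, where $F^\bullet$ and $E^\bullet$ are bounded complexes of finite sums of upset and downset modules, respectively. They dominate $\pi$, and their differentials are matrix maps.*

*Proof.* To obtain $H^\bullet$, apply Lemmas 1 and 2 to all the differentials at once, as in Step 4. The additive resolutions of Lemma 3 turn $H^\bullet$ into two finite double complexes with exact augmented columns. The augmentations of their total complexes are therefore quasi-isomorphisms. Pull these back along $\pi$. ∎

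## 5. The geometric versions

Let $V$ be a finite-dimensional real vector space, partially ordered by a positive cone $C$, and let $Q\subseteq V$. For $S\subseteq Q$,
$${\uparrow}S=(S+C)\cap Q,\qquad {\downarrow}S=(S-C)\cap Q.$$
The sets $S\pm C$ are linear images of $S\times C$. To obtain each geometric version of the theorem, we need only check $(*)$. We use the same standard facts as [M].

* **Class $\mathfrak X$.** By definition, $\mathfrak X$ is a Boolean algebra of subsets of $Q$ closed under negation and under Minkowski sum with $C$. Since $S-C=-((-S)+C)$, every module satisfies $(*)$.
* **Semialgebraic.** Let $Q$ and $C$ be semialgebraic, and let $\mathcal B$ consist of the semialgebraic subsets of $Q$. Linear images of semialgebraic sets are semialgebraic, by the Tarski–Seidenberg theorem. So every module satisfies $(*)$.
* **Piecewise linear (PL).** A PL set is a finite union of finite intersections of open or closed half-spaces. Let $Q$ and $C$ be PL, and let $\mathcal B$ consist of the PL subsets of $Q$. Linear images of PL sets are PL, by Fourier–Motzkin elimination. So every module satisfies $(*)$.
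* **Subanalytic.** Let $Q$ and $C$ be subanalytic in $V$, and let $\mathcal B$ consist of the subsets of $Q$ that are subanalytic in $V$. Subanalyticity is a local property, preserved by Boolean operations, products, and linear images of bounded sets [BM]. Let $S\in\mathcal B$ be bounded. Inside any given ball, $S\pm C$ agrees with $S\pm(C\cap B)$ for a sufficiently large ball $B$, so it is subanalytic. Thus every module with bounded support ("compact support" in [M]) satisfies $(*)$. The whole theorem holds for such modules, including item 9.

In the last three cases, we assumed that $Q$ belongs to the class in question. This is automatic if the regions themselves must belong to that class, as in [M, Definition 2.15].

However, [M, Remark 2.16] allows an arbitrary subposet $Q$ and takes $\mathcal B$ to consist of the intersections of $Q$ with sets of the class. Our theorem applies there too whenever $(*)$ holds. This closure property is the one used implicitly in the proof of [M, Theorem 4.22(3)].

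Steps 2 and 3 do not use $(*)$. So (b), (c) and the equivalence of (2)–(7) hold over every subposet. The implication from (1) to the other descriptions is false in that generality.

**Proposition.** *There are a bounded subposet $Q\subset\mathbb R^3$, with the coordinatewise order, and a $Q$-module $M$ with the following properties. It has a constant subdivision whose regions are the intersections of $Q$ with three planes. It has no encoding whose fibres are intersections of $Q$ with subanalytic sets, and in particular none with semialgebraic or PL sets.*

*Proof.* Let
$$Q=\{(1/n,\,-1/n,\,h): n\ge1,\ h\in\{0,1,2\},\ h\not\equiv n \pmod 3\},$$
where $n$ is an integer. Points with different $n$ are incomparable, so $Q$ is a disjoint union of two-element chains.

Put $M_q=k$ for all $q$. Let the maps from height $0$ to height $1$ and from height $1$ to height $2$ be identities. Let the maps from height $0$ to height $2$ be zero. This defines a module, since $Q$ has no three-element chain. The three heights form a constant subdivision.

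Suppose $M\cong\pi^*H$ is an encoding of the stated kind. For each $h$, some fibre $\pi^{-1}(p_h)$ contains infinitely many points of height $h$. A subanalytic subset of a line is locally a finite union of points and intervals. So this fibre contains all but finitely many points of $Q$ of height $h$.

Taking $n\equiv2$ and $n\equiv0\pmod 3$ large, we find that $p_0\le p_1\le p_2$, and that $H_{p_0}\to H_{p_1}$ and $H_{p_1}\to H_{p_2}$ are isomorphisms of one-dimensional spaces. Taking $n\equiv1\pmod 3$ large, we find that their composite $H_{p_0}\to H_{p_2}$ is zero. This is a contradiction. ∎

By Step 2, this module has none of the descriptions (2)–(7) in any of the three geometric classes. So $(*)$ cannot be omitted from the geometric versions of the theorem.
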